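\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[title]{appendix}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{The Dyson Equalizer Without a Local Law:\\ A Short Proof of Convergence of the Scaling Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

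\begin{abstract}
Heteroskedastic noise can hide a low-rank signal in a data matrix, and one remedy is to rescale the rows and columns according to their noise levels. The Dyson Equalizer of Landa and Kluger estimates these levels from the diagonal of the data resolvent. Their main theorem states that the estimates converge entrywise, at explicit rates, however strong the signal is. Its proof applies an isotropic local law to the noise and then adds the signal as a perturbation. We give a short proof that needs neither step. The key observation is that a row of a delocalized low-rank matrix is a linear combination of the other rows with small coefficients. As a result, the signal nearly cancels from the Schur complement formula for the data, and the diagonal of the data resolvent approximately solves the Dyson equation of the noise. A contraction argument completes the proof. The only probabilistic tool is a classical moment bound for quadratic forms. We recover the theorem in full, remove its separate assumption on the rank, and improve the rate for the column factors of wide matrices.
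\end{abstract}

\section{Introduction}
Spectral methods for denoising are usually analyzed in the signal-plus-noise model
\begin{equation}
Y=X+E\in\R^{m\times n},\qquad m\le n.
\end{equation}
Here $X$ is deterministic with rank $r$, and the entries of $E$ are independent and centered, with variances $S_{ij}>0$. If the variances are equal, the spectrum of the noise follows the Marchenko--Pastur (MP) law, whose upper edge serves as a detection threshold. If they are not, one can try to restore this behavior by passing to
\begin{equation}\label{eq:scaling}
(D\{\bx\})^{-1/2}\,Y\,(D\{\by\})^{-1/2},
\end{equation}
where $D\{\cdot\}$ turns a vector into a diagonal matrix, and the positive vectors $\bx$ and $\by$ are chosen so that every row and column has average noise variance one.

The factors $\bx$ and $\by$ must be learned from $Y$. Leeb~\cite{leeb} used the norms of the rows and columns, which works for weak signals. Landa, Zhang, and Kluger~\cite{LZK} used a quadratic relation between the means and variances of the entries. The Dyson Equalizer of Landa and Kluger~\cite{LK} requires neither a weak signal nor such a relation. Given $\eta>0$, it computes
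\begin{equation}\label{eq:ghat}
\hat\bg^{(1)}_i=\eta\left[(YY^T+\eta^2I)^{-1}\right]_{ii},\qquad
\hat\bg^{(2)}_j=\eta\left[(Y^TY+\eta^2I)^{-1}\right]_{jj},
\end{equation}
for $i\in[m]$ and $j\in[n]$, and returns
\begin{equation}\label{eq:estimators}
\hat\bx=\frac{1/\hat\bg^{(1)}-\eta}{\sqrt{m-\eta\Vert\hat\bg^{(1)}\Vert_1}},\qquad
\hat\by=\frac{1/\hat\bg^{(2)}-\eta}{\sqrt{n-\eta\Vert\hat\bg^{(2)}\Vert_1}}.
\end{equation}
Scalar operations act on vectors entrywise throughout. The main theorem of~\cite{LK} bounds the largest relative errors of $\hat\bx$ and $\hat\by$, uniformly in the singular values of $X$. It is stated first for variance matrices of rank one~\cite[Theorem~9]{LK} and then for general rank~\cite[Theorem~14]{LK}.

The proof in~\cite{LK} expands the data resolvent around the noise resolvent by the Woodbury identity. The expansion involves bilinear forms of the noise resolvent in the singular vectors of $X$, and these are controlled by the isotropic local law of Erd\H{o}s, Kr\"uger, and Schr\"oder~\cite{EKS}, which rests on a diagrammatic cumulant expansion. One must then invert a random complex $2r\times2r$ matrix, and this step restricts $r$ to grow more slowly than $\sqrt n$. We know of no other proof of the theorem. The recent work~\cite{BRINE}, which develops an iterative equalizer for arbitrary positive variance matrices, refers to~\cite{LK} for the robustness of the data resolvent to the signal. Non-centered matrices with a variance profile were treated directly by Hachem, Loubaton, and Najim~\cite{HLN}, but there the rows and columns of $X$ must have bounded norms, which excludes arbitrarily strong signals.

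\subsection{Our results and contributions}
We prove both forms of the main theorem of~\cite{LK}, with the same rates and probabilities and without the assumption on the rank; see Theorems~\ref{thm:rankone} and~\ref{thm:general}. We work with $Y$ from the start and never form the resolvent of the noise. The argument has three steps.
\begin{enumerate}
\item By the Schur complement formula, the quantities~\eqref{eq:ghat} nearly solve the Dyson equation. The error caused by the signal in a given row is bounded by a constant times the leverage score of that row (Lemma~\ref{lem:residual}).
\item In logarithmic coordinates, the Dyson equation is the fixed point equation of a contraction. Hence an approximate solution is close to the exact one (Lemma~\ref{lem:stability}).
\item The formulas~\eqref{eq:estimators} amplify relative errors by at most a constant factor (Appendix~\ref{app:main}).
\end{enumerate}
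Beyond linear algebra and elementary probability, the proof uses only Burkholder's inequality and Banach's fixed point theorem. It also yields the resolvent estimate~\cite[Theorem~6]{LK} for signals of any rank (Theorem~\ref{thm:resolvent}), and a faster rate for $\hat\by$ when $m\ll n$ (Corollary~\ref{cor:wide}).

The simplification comes from the treatment of the signal in the first step. The other ingredients are well known. Deriving a self-consistent equation from a Schur complement is classical; see, e.g.,~\cite{BS,HLN}. Contraction arguments for Dyson equations appear in~\cite{HRS,AEK,LC}, the logarithmic metric is Thompson's~\cite{thompson}, and a related stability estimate is proved in~\cite[Lemma~20]{LK} for a different purpose. The third step condenses the corresponding computation in~\cite{LK}. The first step has antecedents as well. The link between leverage scores and short representations of a row is standard in randomized linear algebra~\cite{cohen}. In factor analysis, Guttman~\cite{guttman} showed at the population level that regressing one variable on many others can remove its common-factor part. We use this idea for a ridge regression on the noisy sample.

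\section{Method derivation and analysis}
\subsection{Preliminaries: the Dyson equation and its stability}
As in the theorems of~\cite{LK}, the parameter $\eta>0$ is fixed. The letter $C$ denotes positive constants that may change between occurrences. They depend only on $\eta$, on an exponent $\epsilon$ when one is present, and on the constants in the assumptions. An event holds \emph{with high probability} if, for every $t>0$, its probability is at least $1-c'(t)n^{-t}$, where $c'(t)$ depends only on $t$ and the same quantities. This property survives the intersection of $O(n)$ events. By enlarging $c'(t)$, we may always assume that $n$ exceeds a given constant.

We impose the following moment condition throughout.
\begin{assump}\label{as:moments}
For every $q\in\mathbb N$ there is a constant $\mu_q$ with $\max_{i,j}\mathbb E|\sqrt nE_{ij}|^q\le\mu_q$.
\end{assump}
For $\bv\in\R^{m+n}$, let $\bv^{(1)}$ and $\bv^{(2)}$ denote its first $m$ and last $n$ entries. Thus~\eqref{eq:ghat} defines a vector $\hat\bg\in(0,1/\eta]^{m+n}$. Its deterministic counterpart is the positive solution $\bg$ of the Dyson equation
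\begin{equation}\label{eq:dyson}
\frac1\bg=\eta+\cS\bg,\qquad \cS=\begin{bmatrix}0&S\\S^T&0\end{bmatrix}.
\end{equation}
The next lemma, proved in Appendix~\ref{app:stability}, shows that $\bg$ is well defined and bounds the distance to $\bg$ in terms of a residual.
\begin{lem}\label{lem:stability}
If $0\le S_{ij}\le\mu_2/n$ for all $i,j$, then~\eqref{eq:dyson} has exactly one positive solution $\bg$. Moreover, every nonnegative $\bv\in\R^{m+n}$ satisfies, for all $k\in[m+n]$,
\begin{equation}
|\bv_k-\bg_k|\le|\bd_k|+\frac Cn\Vert\bd\Vert_1,\qquad\text{where}\quad \bd=\bv-\frac1{\eta+\cS\bv}.
\end{equation}
\end{lem}

\subsection{Variance matrices of rank one}
\subsubsection{Derivation of the estimators}\label{sec:derivation}
We recall from~\cite{LK} where~\eqref{eq:estimators} comes from. Let $S=\bx\by^T$ with $\bx$ and $\by$ positive. Multiplying $\bx$ and dividing $\by$ by the same positive number changes neither $S$ nor $\bg$, so we fix the pair by the convention
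\begin{equation}\label{eq:gauge}
\bx^T\bg^{(1)}=\by^T\bg^{(2)}.
\end{equation}
Call this common value $\alpha$. The first block of~\eqref{eq:dyson} reads $1/\bg^{(1)}-\eta=\alpha\bx$, and its inner product with $\bg^{(1)}$ gives $m-\eta\Vert\bg^{(1)}\Vert_1=\alpha^2$. The second block is analogous. Therefore
\begin{equation}\label{eq:factors}
\bx=\frac{1/\bg^{(1)}-\eta}{\sqrt{m-\eta\Vert\bg^{(1)}\Vert_1}},\qquad
\by=\frac{1/\bg^{(2)}-\eta}{\sqrt{n-\eta\Vert\bg^{(2)}\Vert_1}},
\end{equation}
and the task is to compare $\hat\bg$ with $\bg$.

\subsubsection{Convergence analysis}
Let $X=UD\{s_1,\ldots,s_r\}V^T$ be a compact SVD, with $s_1=\Vert X\Vert_2$. We define the leverage scores of the rows and columns of $X$, and a capped signal strength, by
\begin{equation}
\ell_i=\sum_{k=1}^rU_{ik}^2\quad(i\in[m]),\qquad \ell_{m+j}=\sum_{k=1}^rV_{jk}^2\quad(j\in[n]),\qquad \beta=\min\{1,s_1^2\}.
\end{equation}
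Each of the two groups of scores sums to $r$. The following lemma is the core of the argument. Neither it nor Theorem~\ref{thm:resolvent} requires $S$ to have rank one.
\begin{lem}\label{lem:residual}
Let Assumption~\ref{as:moments} hold and let $\epsilon>0$. With high probability, for all $k\in[m+n]$,
\begin{equation}
\left|\hat\bg_k-\frac1{\eta+(\cS\hat\bg)_k}\right|\le C\left(n^{\epsilon-1/2}+\beta\ell_k\right).
\end{equation}
\end{lem}
The proof is given in Appendix~\ref{app:residual}. To see why a strong signal is harmless, note that $\eta/\hat\bg_i-\eta^2$ is the optimal value of the ridge regression, with penalty $\eta^2$, of row $i$ of $Y$ on the other rows. Row $i$ of $X$ is an exact combination of the other rows of $X$, with a coefficient vector of squared length $\ell_i/(1-\ell_i)$. The regression can thus cancel the signal at a small cost, and this cost does not involve the singular values of $X$.

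Summing over $k$ shows that the residual $\bd$ of $\hat\bg$ satisfies $\Vert\bd\Vert_1/n\le C(n^{\epsilon-1/2}+\beta r/n)$. Lemma~\ref{lem:stability} with $\bv=\hat\bg$ therefore proves the following.
\begin{thm}\label{thm:resolvent}
Let Assumption~\ref{as:moments} hold and let $\epsilon>0$. With high probability, for all $k\in[m+n]$,
\begin{equation}
|\hat\bg_k-\bg_k|\le C\left(n^{\epsilon-1/2}+\beta\ell_k+\beta\,\frac rn\right).
\end{equation}
\end{thm}
This contains~\cite[Theorem~6]{LK}. That theorem assumes $r\le Cn^{\delta_0}$ with $\delta_0<1/2$, in which case our first term absorbs the last. Its coefficient of $\ell_k$ is of order $(1+s_1^{-2})^{-1/2}$, which is at least $\beta/\sqrt2$.

To estimate the factors themselves, we use three more assumptions from~\cite{LK}. They ask for a delocalized signal, non-degenerate noise, and a short dimension that is not too short.
\begin{assump}\label{as:deloc}
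The largest score $\kappa=\max_{k\in[m+n]}\ell_k$ satisfies $\kappa\le C_1n^{-\delta_1}$ for constants $C_1,\delta_1>0$.
\end{assump}
\begin{assump}\label{as:lower}
We have $\min_{i,j}S_{ij}\ge c/n$ for a constant $c>0$.
\end{assump}
\begin{assump}\label{as:growth}
We have $m\ge C_2n^{\delta_2}\max\{n^{1/2},n^{1-\delta_1}\}$ for constants $C_2,\delta_2>0$.
\end{assump}
We can now state the first form of the main theorem.
\begin{thm}\label{thm:rankone}
Let $S=\bx\by^T$, normalized by~\eqref{eq:gauge}. Let Assumptions~\ref{as:moments}--\ref{as:lower} hold and let $\epsilon\in(0,1/2)$. With high probability,
\begin{equation}
\left\Vert\frac{\hat\bx-\bx}{\bx}\right\Vert_\infty\le C\max\{n^{\epsilon-1/2},n^{-\delta_1}\}.
\end{equation}
If Assumption~\ref{as:growth} holds as well and $\epsilon<\delta_2$, then with high probability,
\begin{equation}
\left\Vert\frac{\hat\by-\by}{\by}\right\Vert_\infty\le C\,\frac nm\max\{n^{\epsilon-1/2},n^{-\delta_1}\}.
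\end{equation}
\end{thm}
The proof is in Appendix~\ref{app:main}. The statement is that of~\cite[Theorem~9]{LK} with the conditions $r\le Cn^{\delta_0}$ and $\epsilon<1/2-\delta_0$ removed. The rank is now limited only through Assumption~\ref{as:deloc}, which permits $r$ of order $mn^{-\delta_1}$.

For wide matrices the same argument gives more; see Appendix~\ref{app:corollaries}.
\begin{cor}\label{cor:wide}
Let $S=\bx\by^T$, normalized by~\eqref{eq:gauge}. Let Assumptions~\ref{as:moments} and~\ref{as:lower} hold, let $\epsilon>0$, and set
\begin{equation}
\omega=\frac{n^\epsilon}{\sqrt m}+\kappa+\frac nm\max_{j\in[n]}\ell_{m+j}.
\end{equation}
If $\omega\le n^{-\delta}$ for a constant $\delta>0$, then $\Vert(\hat\by-\by)/\by\Vert_\infty\le C\omega$ with high probability.
\end{cor}
For example, suppose that the row scores are $O(1/m)$ and the column scores are $O(1/n)$. Then $\hat\by$ converges at a rate of nearly $m^{-1/2}$ whenever $m$ grows like a positive power of $n$. For $m$ of order $n^{3/4}$, this improves the rate $n^{\epsilon-1/4}$ of Theorem~\ref{thm:rankone} to $n^{\epsilon-3/8}$.

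\subsection{Variance matrices of arbitrary rank}
By Sinkhorn's theorem~\cite{sinkhorn}, every entrywise positive $S$ can be written as
\begin{equation}\label{eq:sinkhorn}
S_{ij}=\bx_i\widetilde S_{ij}\by_j,
\end{equation}
where $\bx$ and $\by$ are positive and each row and column of $\widetilde S$ has average one. The product $\bx\by^T$ is unique. Let $\bh$ be the positive solution of~\eqref{eq:dyson} with $\bx\by^T$ in place of $S$, and normalize the factors by $\bx^T\bh^{(1)}=\by^T\bh^{(2)}$. By Section~\ref{sec:derivation}, the formulas~\eqref{eq:factors} then hold with $\bh$ in place of $\bg$. In the general form of their theorem, Landa and Kluger replace the rank-one condition and Assumption~\ref{as:growth} by the following.
\begin{assump}\label{as:gh}
We have $\Vert\bg-\bh\Vert_\infty\le C_3n^{-\delta_3}$ for constants $C_3,\delta_3>0$.
\end{assump}
\begin{assump}\label{as:growth2}
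We have $m\ge C_4n^{\delta_4}\max\{n^{1/2},n^{1-\delta_1},n^{1-\delta_3}\}$ for constants $C_4,\delta_4>0$.
\end{assump}
Examples of full-rank variance matrices that satisfy Assumption~\ref{as:gh} are given in~\cite[Section~2.3]{LK}.
\begin{thm}\label{thm:general}
Let Assumptions~\ref{as:moments}--\ref{as:lower} and~\ref{as:gh} hold, let $\epsilon\in(0,1/2)$, and set $\rho=\max\{n^{\epsilon-1/2},n^{-\delta_1},n^{-\delta_3}\}$. With high probability,
\begin{equation}
\left\Vert\frac{\hat\bx-\bx}{\bx}\right\Vert_\infty\le C\rho.
\end{equation}
If Assumption~\ref{as:growth2} holds as well and $\epsilon<\delta_4$, then with high probability,
\begin{equation}
\left\Vert\frac{\hat\by-\by}{\by}\right\Vert_\infty\le C\,\frac nm\,\rho.
\end{equation}
\end{thm}
This is~\cite[Theorem~14]{LK}, again without the assumption on the rank. We prove it together with Theorem~\ref{thm:rankone} in Appendix~\ref{app:main}.

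\section{Application to signal detection}
Let $\widetilde E$ be the result of applying the scaling~\eqref{eq:scaling} to $E$, and define $\hat E$ in the same way from $\hat\bx$ and $\hat\by$. For signal detection, what matters is that estimating the factors does not disturb the singular values $\sigma_k\{\cdot\}$ of the scaled noise.
\begin{cor}\label{cor:spectrum}
Let Assumptions~\ref{as:moments}--\ref{as:lower} and~\ref{as:gh} hold, and let $n\to\infty$ with $m/n\to\gamma\in(0,1]$. Almost surely, $\sigma_k\{\hat E\}=(1+o(1))\,\sigma_k\{\widetilde E\}$ uniformly in $k\in[m]$.
\end{cor}
The proof is in Appendix~\ref{app:corollaries}. It follows that the MP law and the convergence of the top eigenvalue to $(1+\sqrt\gamma)^2$ pass from $\widetilde E\widetilde E^T/n$ to $\hat E\hat E^T/n$, which is the conclusion of~\cite[Theorem~15]{LK}. The two facts about $\widetilde E$ do not involve the estimators. They are quoted in~\cite{LK} from~\cite{LZK}, and we do not reprove them.

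\section{Summary and discussion}
The convergence of the Dyson Equalizer follows from a leave-one-out computation on the data matrix and a contraction estimate. The signal enters only through its leverage scores, which explains why its strength is irrelevant and why its rank needs no separate assumption. For given $\epsilon$ and $t$, the proof uses only finitely many moments of the noise.

Like the theorems of~\cite{LK}, our results concern a fixed $\eta$, whereas in practice $\eta$ is set to the median singular value of $Y$. It would be useful to carry the argument over to such data-dependent choices. It would also be interesting to see whether Theorem~\ref{thm:resolvent} can relax the condition on the rank in the analysis of the iterative method of~\cite{BRINE}.

\begin{appendices}

\section{Auxiliary results}
\subsection{Reduction to $\eta=1$}
Replace $(Y,\eta)$ by $(Y/\eta,1)$. This divides $S$ by $\eta^2$, multiplies $\hat\bg,\bg,\bh$ by $\eta$, and divides $\hat\bx,\hat\by,\bx,\by$ by $\eta$. The leverage scores and relative errors are unchanged, while $\beta$ and the constants in the assumptions change by factors controlled by $\eta$. We therefore take $\eta=1$ in all proofs.

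\subsection{Concentration of linear and quadratic forms}
The following estimate is classical~\cite{whittle}. We include the usual martingale proof.
\begin{lem}\label{lem:forms}
Let $\xi$ be a random vector of any length, with independent centered entries satisfying $\mathbb E|\sqrt n\xi_j|^q\le\mu_q$ for all $q\in\mathbb N$. Let $A$ be a symmetric matrix and $\bb$ a vector, with $(A,\bb)$ independent of $\xi$. For every $\epsilon>0$, with high probability,
\begin{equation}
|\bb^T\xi|\le n^{\epsilon-1/2}\Vert\bb\Vert_2,\qquad
\Big|\xi^TA\xi-\sum_jA_{jj}\mathbb E\xi_j^2\Big|\le n^{\epsilon-1}\Vert A\Vert_F.
\end{equation}
\end{lem}
\begin{proof}
Condition on $(A,\bb)$ and fix an integer $p\ge2$. Burkholder's inequality~\cite{burkholder}, followed by the triangle inequality in $L^{p/2}$, states that martingale differences $Z_j$ satisfy $\Vert\sum_jZ_j\Vert_{L^p}^2\le C_p\sum_j\Vert Z_j\Vert_{L^p}^2$. Below, $C_p$ may also depend on the moment bounds. Taking $Z_j=\bb_j\xi_j$ gives $\Vert\bb^T\xi\Vert_{L^p}\le C_pn^{-1/2}\Vert\bb\Vert_2$. The centered quadratic form is the sum of the martingale differences
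\[
Z_j=A_{jj}(\xi_j^2-\mathbb E\xi_j^2)+2\xi_j\sum_{l<j}A_{jl}\xi_l.
\]
By independence and the linear bound, $\Vert Z_j\Vert_{L^p}^2\le C_pn^{-2}\sum_lA_{jl}^2$. Hence the sum has $L^p$ norm at most $C_pn^{-1}\Vert A\Vert_F$. Markov's inequality with $p\ge t/\epsilon$ proves both claims.
\end{proof}

\section{Proof of Lemma~\ref{lem:stability}}\label{app:stability}
A positive solution of~\eqref{eq:dyson} has entries at most one. Thus the substitution $\bg=e^{-\bu}$ identifies positive solutions with fixed points of the map
\[
\Phi(\bu)=\log(1+\cS e^{-\bu}),
\]
which sends $[0,\infty)^{m+n}$ into itself. The row sums of $\cS$ are at most $\mu_2$, so
\[
\sum_l\left|\frac{\partial\Phi_k}{\partial\bu_l}\right|=\frac{(\cS e^{-\bu})_k}{1+(\cS e^{-\bu})_k}\le\frac{\mu_2}{1+\mu_2}.
\]
Hence $\Phi$ is a contraction in the maximum norm. It has a unique fixed point $\bu^*$, and every $\bu\ge0$ satisfies $\Vert\bu-\bu^*\Vert_\infty\le(1+\mu_2)\Vert\bu-\Phi(\bu)\Vert_\infty$.

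Now take $\bu=\log(1+\cS\bv)$, so that $\bd=\bv-e^{-\bu}$. The functions $\log(1+s)$ and $e^{-s}$ are $1$-Lipschitz on $[0,\infty)$. Therefore $\Vert\bu-\Phi(\bu)\Vert_\infty\le\Vert\cS\bd\Vert_\infty\le\mu_2\Vert\bd\Vert_1/n$, and
\[
|\bv_k-\bg_k|\le|\bd_k|+|e^{-\bu_k}-e^{-\bu^*_k}|\le|\bd_k|+\mu_2(1+\mu_2)\frac{\Vert\bd\Vert_1}n,
\]
as claimed.\qed

\section{Proof of Lemma~\ref{lem:residual}}\label{app:residual}
We treat a row index $i$. Columns are handled by applying the same argument to $Y^T$. To cover both cases, we write $L$ for the length of a row, so that $L=n$ for $Y$ and $L=m$ for $Y^T$, and we use only that $L\le n$.

Let $\bz=\ba+\be$ be row $i$ of $Y=X+E$, written as a column vector. Let $Y_\circ=X_\circ+E_\circ$ consist of the remaining rows, and set
\[
Q=(I+Y_\circ^TY_\circ)^{-1},\qquad \tau=\ba^TQ\ba.
\]
The matrix $Q$ is independent of $\be$ and satisfies $0\preceq Q^2\preceq Q\preceq I$.

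\paragraph{The noise.} The Schur complement formula for $I+YY^T$ gives
\begin{equation}\label{eq:schur}
\frac1{\hat\bg_i}=1+\bz^T\left[I-Y_\circ^T(I+Y_\circ Y_\circ^T)^{-1}Y_\circ\right]\bz=1+\bz^TQ\bz=1+\tau+2\ba^TQ\be+\be^TQ\be.
\end{equation}
Since $\Vert Q\ba\Vert_2^2\le\tau$ and $\Vert Q\Vert_F\le\sqrt L$, Lemma~\ref{lem:forms} shows that with high probability,
\[
2|\ba^TQ\be|\le2n^{(\epsilon-1)/2}\sqrt\tau\le n^{\epsilon-1}+\tau,\qquad
\Big|\be^TQ\be-\sum_jS_{ij}Q_{jj}\Big|\le n^{\epsilon-1}\sqrt L.
\]
Next, $Y^TY=Y_\circ^TY_\circ+\bz\bz^T$ implies that
\[
Q-(I+Y^TY)^{-1}=\frac{Q\bz\bz^TQ}{1+\bz^TQ\bz}.
\]
This matrix is positive semidefinite with trace at most one, so $|\sum_jS_{ij}Q_{jj}-(\cS\hat\bg)_i|\le\mu_2/n$. Inserting these three bounds into~\eqref{eq:schur}, we find that with high probability,
\begin{equation}\label{eq:approx}
\left|\frac1{\hat\bg_i}-1-(\cS\hat\bg)_i\right|\le2\tau+(2+\mu_2)\,n^{\epsilon-1}\sqrt L.
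\end{equation}

\paragraph{The signal.} Suppose that $\ell_i\le1/2$. Let $P=UU^T$, so that $P_{ii}=\ell_i$, and let $\bp$ be column $i$ of $P$ with its $i$th entry deleted. The identities $PX=X$ and $P^2=P$ give $\ba=\ell_i\ba+X_\circ^T\bp$ and $\Vert\bp\Vert_2^2=\ell_i(1-\ell_i)$. Hence the deterministic vector $\bw=\bp/(1-\ell_i)$ satisfies
\begin{equation}
\ba=X_\circ^T\bw=Y_\circ^T\bw-E_\circ^T\bw,\qquad \Vert\bw\Vert_2^2=\frac{\ell_i}{1-\ell_i}\le2\ell_i.
\end{equation}
The singular values of $Q^{1/2}Y_\circ^T$ have the form $\sigma/\sqrt{1+\sigma^2}$, so they are below one however large $Y_\circ$ is. Consequently,
\begin{equation}
\sqrt\tau=\Vert Q^{1/2}\ba\Vert_2\le\Vert\bw\Vert_2+\Vert E_\circ^T\bw\Vert_2.
\end{equation}
Now $\Vert E_\circ^T\bw\Vert_2^2$ is a quadratic form in the entries of $E_\circ$. Its matrix is block diagonal with $L$ copies of $\bw\bw^T$, and so has trace $L\Vert\bw\Vert_2^2$ and Frobenius norm $\sqrt L\Vert\bw\Vert_2^2$. By Lemma~\ref{lem:forms} with exponent $1/2$, the form is at most $(\mu_2+1)\Vert\bw\Vert_2^2$ with high probability. Thus, with high probability,
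\begin{equation}\label{eq:tau}
\tau\le C\ell_i\qquad\text{if }\ell_i\le1/2.
\end{equation}

\paragraph{Conclusion.} The bound $\min\{1,\tau\}\le C\ell_i$ follows from~\eqref{eq:tau} if $\ell_i\le1/2$, and is trivial otherwise. Also, $\tau\le\Vert\ba\Vert_2^2\le s_1^2\ell_i$. Together these give $\min\{1,\tau\}\le C\beta\ell_i$. The numbers $\hat\bg_i$ and $1/(1+(\cS\hat\bg)_i)$ lie in $(0,1]$, so their distance is at most one, and also at most the distance between their reciprocals. By~\eqref{eq:approx},
\[
\left|\hat\bg_i-\frac1{1+(\cS\hat\bg)_i}\right|\le2\min\{1,\tau\}+Cn^{\epsilon-1/2}\le C\left(\beta\ell_i+n^{\epsilon-1/2}\right).
\]
A union bound over the $m+n$ rows and columns finishes the proof.\qed

\section{Proof of Theorems~\ref{thm:rankone} and~\ref{thm:general}}\label{app:main}
If $S=\bx\by^T$, then $\bh=\bg$, and Theorem~\ref{thm:rankone} is the case $\delta_3=1$, $\delta_4=\delta_2$ of Theorem~\ref{thm:general}. We prove the latter. Since $r/n\le\kappa$, Theorem~\ref{thm:resolvent} and Assumptions~\ref{as:deloc} and~\ref{as:gh} give, with high probability,
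\begin{equation}\label{eq:close}
\Vert\hat\bg-\bh\Vert_\infty\le C\rho.
\end{equation}
The rest is deterministic. We write $\asymp$ for equality up to constant factors.

We first check that $\bx_i\by_j\asymp1/n$, a known property of matrix scaling~\cite{landa} that is immediate in the rank-one case. Any two entries of $S$ have ratio at most $K=\mu_2/c$. The same is true of $\by$, because~\eqref{eq:sinkhorn} gives $\by_j=m^{-1}\sum_iS_{ij}/\bx_i$. Hence any two entries in a row of $\widetilde S$ have ratio at most $K^2$. As the row has average one, $\widetilde S_{ij}\asymp1$, and so $\bx_i\by_j\asymp1/n$. The Dyson equation for $\bh$ now gives $1\le1/\bh_k\le C$, and then
\begin{equation}\label{eq:sizes}
1-\bh^{(1)}_i=\bh_i^{(1)}\sum_{j=1}^n\bx_i\by_j\bh^{(2)}_j\asymp1,\qquad
1-\bh^{(2)}_j=\bh_j^{(2)}\sum_{i=1}^m\bx_i\by_j\bh^{(1)}_i\asymp\frac mn.
\end{equation}

By~\eqref{eq:estimators} and~\eqref{eq:factors}, the vectors $\hat\bx,\hat\by,\bx,\by$ are the images of $\hat\bg^{(1)},\hat\bg^{(2)},\bh^{(1)},\bh^{(2)}$ under the map
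\[
\Psi(\bv)_k=\frac{1-\bv_k}{\bv_k\sqrt{\sum_l(1-\bv_l)}}.
\]
Suppose that each of the positive numbers $\bv_k$ and $1-\bv_k$ is perturbed with relative error at most $\theta\le1/2$. Then so is the sum in the denominator. Hence $\Psi(\bv)_k$ is multiplied by a factor between $(1-\theta)(1+\theta)^{-3/2}$ and $(1+\theta)(1-\theta)^{-3/2}$, which is within $C\theta$ of one.

By~\eqref{eq:close} and~\eqref{eq:sizes}, we can take $\theta=C\rho$ for the first block and $\theta=C\rho n/m$ for the second. The former is below $1/2$ for large $n$ because $\epsilon<1/2$. So is the latter under Assumption~\ref{as:growth2} with $\epsilon<\delta_4$, since then $\rho n/m\le Cn^{\epsilon-\delta_4}$. This proves both bounds.\qed

\section{Proof of Corollaries~\ref{cor:wide} and~\ref{cor:spectrum}}\label{app:corollaries}
\begin{proof}[Proof of Corollary~\ref{cor:wide}]
For large $n$ we have $\kappa\le\omega\le1/2$, and Theorem~\ref{thm:resolvent} gives $\Vert\hat\bg-\bg\Vert_\infty\le C\omega$ with high probability. Let $k>m$. Row $k$ of $\cS$ sums to at most $\mu_2m/n$. Using~\eqref{eq:dyson}, together with~\eqref{eq:approx} and~\eqref{eq:tau} for $L=m$, we obtain with high probability
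\[
|\hat\bg_k-\bg_k|\le\left|\frac1{\hat\bg_k}-\frac1{\bg_k}\right|\le C\left(\ell_k+n^{\epsilon-1}\sqrt m\right)+\mu_2\frac mn\Vert\hat\bg-\bg\Vert_\infty\le C\,\frac mn\,\omega.
\]
By~\eqref{eq:sizes} with $\bh=\bg$, the perturbation bound for $\Psi$ applies to the second block with $\theta=C\omega$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spectrum}]
Assumption~\ref{as:growth2} holds with $\delta_4=\min\{1/2,\delta_1,\delta_3\}$. Write $\hat E=D_1\widetilde ED_2$, where $D_1=(D\{\bx/\hat\bx\})^{1/2}$ and $D_2=(D\{\by/\hat\by\})^{1/2}$. Theorem~\ref{thm:general} with $\epsilon=\delta_4/2$ and the Borel--Cantelli lemma show that $\Vert D_1-I\Vert_2$ and $\Vert D_2-I\Vert_2$ tend to zero almost surely. The claim follows from
\[
\frac{\sigma_k\{\widetilde E\}}{\Vert D_1^{-1}\Vert_2\Vert D_2^{-1}\Vert_2}\le\sigma_k\{\hat E\}\le\Vert D_1\Vert_2\Vert D_2\Vert_2\,\sigma_k\{\widetilde E\}.\qedhere
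\]
\end{proof}

\end{appendices}

\end{document}
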